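\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\textup{I}}
\newcommand{\T}{\intercal}
\newcommand{\E}[1]{\mathbf{E}\left(#1\right)}
\newcommand{\sH}{\mathbf{H}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\gv}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sh}{\hat{s}}
\newcommand{\st}{\tilde{s}}
\newcommand{\sbar}{\bar{s}}
\newcommand{\sch}{\check{s}}
\newcommand{\yt}{\tilde{y}}
\DeclareMathOperator{\diag}{diag}

\title{Feedback Capacity of Gaussian Channels\\ without Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

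\begin{abstract}
We give a short proof of Gattami's theorem that the feedback capacity of a
channel with stationary Gaussian noise of finite order is the value of a
semi-definite program. The earlier proofs fix a feedback gain and study the
steady state of the resulting Kalman filter. We instead fix the covariance
between the channel input and the estimation error of the noise state. The
matrix inequality of the program then says that a lower bound on the error
covariance passes from each transmission to the next. Hence the rate of any
strictly feasible point is achieved, by induction. The converse is Pythagoras'
theorem averaged over time. No Riccati equation is solved, and the error
covariance is not required to converge. Spectral zeros on the unit circle need
no separate treatment.
\end{abstract}

\begin{IEEEkeywords}
Feedback capacity, colored Gaussian noise, semi-definite programming, linear
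estimation.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background and Previous Work}

A message $W$ is to be sent over the channel
\[
y_k=x_k+z_k,\qquad k=1,\dots,n,
\]
with noiseless feedback, so that $x_k=f_k(W,y^{k-1})$. The input has a power
budget $P>0$:
\begin{equation}
\label{power}
\frac1n\sum_{k=1}^n\E{x_k^2}\le P.
\end{equation}
The noise is the stationary output of the linear system
\begin{equation}
\label{noise}
s_{k+1}=Fs_k+Gu_k,\qquad z_k=Hs_k+u_k,
\end{equation}
where $F\in\R^{m\times m}$, $G\in\R^{m}$, $H\in\R^{1\times m}$, and the
variables $u_k\sim\gv(0,1)$, $k\in\mathbb{Z}$, are independent of each other
and of $W$.

Cover and Pombra \cite{cover} expressed the feedback capacity as a limit of
optimization problems of growing size. For noise of the form (\ref{noise}),
Yang, Kav\v{c}i\'c and Tatikonda \cite{yang} and Kim \cite{kim} identified the
useful inputs: a linear function of the receiver's error in estimating $s_k$,
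plus an independent Gaussian term. Kim stated a finite-dimensional but
nonconvex formula for the capacity. His proof that the independent term can be
dropped has a gap \cite{derpich}, which was recently closed in \cite{fay,su}.

Gattami \cite[Theorem 4]{gattami} found that the capacity is given by a
semi-definite program. His derivation reduces to linear strategies, passes to
the steady state of a Riccati recursion, and relaxes the Riccati equation to an
inequality. Three lemmas on the closed loop then justify a change of
variables. Sabag, Kostina and Hassibi \cite{skh} objected to one step and gave
another proof, which also covers vector channels and unstable noise. Their
converse reduces to linear strategies and averages a sequence of matrix
inequalities. Their lower bound uses a time-invariant gain. For this they need
an optimizer that solves the Riccati equation, a detectability property of that
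optimizer, and a convergence theorem for Riccati recursions. Their assumptions
exclude spectral zeros on the unit circle, and they check the first order
moving average with such a zero separately.

Fay and Sabag \cite{fay} start from the program and build an explicit code with
doubly exponential error decay. Their construction uses the maximal solution of
the Riccati equation, a perturbation analysis of the optimizer, and a modal
decomposition of the closed loop.

\subsection{Contributions}

We prove Gattami's theorem, stated below as Theorem~\ref{main}, using only
orthogonal projections and basic properties of entropy. What is new is the
lower bound, which rests on two observations.

First, the variable $K$ of the program is a covariance, and it should be
implemented as one. At each time we choose the input to have power $P$ and
covariance $K$ with the current estimation error. If the error covariance is
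at least the matrix $\Sigma$ of the program, then the matrix inequality shows
that the next one is too. This replaces the existence, detectability and
convergence arguments of the earlier proofs.

Second, the induction can be started without any analysis of a transient. The
transmitter spends a fixed number of steps learning the noise state, and it
masks these steps with white noise. Afterwards it estimates the state from the
later outputs only. The error covariance then starts at the stationary state
covariance, which dominates every feasible $\Sigma$.

The other ingredients are known. The program is due to \cite{gattami}, and we
write it in the compact form used in \cite{fay}. The averaging in the converse
is from \cite{skh}; we apply it directly to arbitrary strategies. The form of
the input comes from \cite{yang,kim}. Its parametrization by a covariance
appears in \cite{gattami} and, with time-varying parameters, in the converses
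of \cite{skh,skh2}. A learning period with zero input is used in
\cite{skh,fay}. Monotonicity of the error covariance recursion is classical
\cite{kailath}. The closest relative of our induction is \cite[Lemma 2]{fay},
which enlarges $\Sigma$ to the maximal Riccati solution while keeping $K$
fixed.

\subsection{Paper Outline}

Section~\ref{prel} fixes the noise model and collects standard facts.
Section~\ref{upper} states the problem and the upper bound, and
Section~\ref{lower} states the lower bound and the theorem. An example follows
in Section~\ref{example}. All proofs, including those of the standard facts,
are in the appendix.

\section{Preliminaries}
\label{prel}

\subsection{Notation}

\begin{tabular}{ll}
$y_j^k$, $y^k$ & The vectors $(y_j,\dots,y_k)$ and $y_1^k$, empty if there are no terms.\\
$A\succeq B$, $A\succ B$ & $A-B$ is positive semi-definite, respectively positive definite.\\
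$\diag(A,B)$ & The block diagonal matrix with blocks $A$ and $B$.\\
$a\perp b$ & $\E{ab^\T}=0$. Spans and projections refer to this inner product.\\
$h$, $\I$, $\log$ & Differential entropy, mutual information and logarithm, in base 2.
\end{tabular}

\subsection{System Theory}

The transfer function from $u$ to $z$ in (\ref{noise}) is
\[
\sH(\z)=1+H(\z I-F)^{-1}G=\frac{\det(\z I-F+GH)}{\det(\z I-F)}.
\]
Throughout the paper we assume the following.
\begin{enumerate}
\item[(A1)] $F$ is stable: its eigenvalues lie in the open unit disc.
\item[(A2)] $(F,G)$ is controllable: $G,FG,\dots,F^{m-1}G$ span $\R^m$.
\item[(A3)] $\sH$ is minimum phase: the eigenvalues of $F-GH$ lie in the closed
unit disc.
\end{enumerate}
Conditions (A1) and (A2) are used explicitly in \cite{gattami}, and (A3) is
implicit there. Without (A2) the program has no feasible point, by
(\ref{SigmaS}) below. Without (A3) its value can exceed the capacity, as
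Section~\ref{example} shows. By spectral factorization, every stationary
Gaussian noise with a nonzero rational spectral density has such a model after
scaling.

The stationary state and its covariance are
\[
s_k=\sum_{j\ge0}F^jGu_{k-1-j},\qquad S=\sum_{j\ge0}F^jGG^\T(F^\T)^j .
\]
Neither terminal is told $s_1$.

\subsection{Optimal Estimation of Gaussian Processes}

The transmitter knows $z^{k-1}=y^{k-1}-x^{k-1}$ at time $k$. It can therefore
compute $\sbar_k=\E{s_k\mid z^{k-1}}$. Let $d_k=s_k-\sbar_k$ and
$D_k=\E{d_kd_k^\T}$.

\begin{proposition}
\label{learn}
$D_k\to0$ as $k\to\infty$.
\end{proposition}
\begin{proof}
Given in Appendix~\ref{plearn}.
\end{proof}

We also need linear estimates based on channel outputs. Let $\cY_k$ be the span
of some of the variables $y_1,\dots,y_{k-1}$ and possibly the entries of $s_1$,
with $\cY_{k+1}=\cY_k+\R y_k$. Let $\sh_k$ be the entrywise projection of $s_k$
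onto $\cY_k$. Put
\[
\st_k=s_k-\sh_k,\qquad \Sigma_k=\E{\st_k\st_k^\T},\qquad
M_k=\E{\begin{pmatrix}x_k\\ \st_k\end{pmatrix}
\begin{pmatrix}x_k\\ \st_k\end{pmatrix}^{\T}},
\]
and
\[
q_k=s_{k+1}-F\sh_k=F\st_k+Gu_k,\qquad
\yt_k=y_k-H\sh_k=x_k+H\st_k+u_k .
\]
Since $F\sh_k$ has its entries in $\cY_{k+1}$,
\begin{equation}
\label{residual}
\st_{k+1}=q_k-(\text{the projection of $q_k$ onto $\cY_{k+1}$}).
\end{equation}
Since $u_k$ is independent of $(x_k,\st_k)$,
\begin{equation}
\label{moment}
\E{\begin{pmatrix}q_k\\ \yt_k\end{pmatrix}
\begin{pmatrix}q_k\\ \yt_k\end{pmatrix}^{\T}}=\Phi(M_k),
\quad\text{where}\quad
\Phi(M)=\begin{pmatrix}0&F\\1&H\end{pmatrix}M
\begin{pmatrix}0&F\\1&H\end{pmatrix}^{\T}
+\begin{pmatrix}G\\1\end{pmatrix}\begin{pmatrix}G\\1\end{pmatrix}^{\T}.
\end{equation}
We write $Y(M)$ for the lower right entry of $\Phi(M)$, so that
$\E{\yt_k^2}=Y(M_k)$. Both $\Phi$ and $Y$ are affine, and both are
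nondecreasing with respect to $\succeq$. None of this requires the input to be
linear or Gaussian.

\subsection{Entropy Properties of the Channel}

We use the chain rule, the fact that conditioning does not increase entropy,
and the bound $h(a)\le\frac12\log(2\pi e\,\E{a^2})$, which is an equality for
centered Gaussian $a$. The next identities are those of \cite{cover}, written
for the model (\ref{noise}).

\begin{proposition}
\label{ent}
For any inputs of the form $x_k=f_k(W,y^{k-1})$,
\[
h(y^n\mid W)=\frac12\sum_{k=1}^n\log\left(2\pi e(1+HD_kH^\T)\right),\qquad
h(y^n\mid W,s_1)=\frac n2\log(2\pi e).
\]
\end{proposition}
\begin{proof}
Given in Appendix~\ref{pent}.
\end{proof}

\section{Feedback Capacity over a Finite Horizon}
\label{upper}

\begin{problem}
\label{prob}
A strategy consists of a random variable $W$ independent of $u$ and measurable
maps $f_1,\dots,f_n$ such that (\ref{power}) holds. Let
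\[
C_n=\sup\,\frac1n\I(W;y^n),
\]
where the supremum is over all strategies. Determine the average feedback
capacity $C=\lim_{n\to\infty}C_n$.
\end{problem}

\begin{definition}
A symmetric matrix $M=\begin{pmatrix}P&K\\K^\T&\Sigma\end{pmatrix}$, with
$K\in\R^{1\times m}$, is feasible if $M\succeq0$ and
\begin{equation}
\label{lmi}
\Phi(M)\succeq\diag(\Sigma,0).
\end{equation}
It is strictly feasible if, in addition, $M\succ0$.
\end{definition}

The feasible matrices form a convex set. The upper left block of (\ref{lmi})
reads $\Sigma\preceq F\Sigma F^\T+GG^\T$. Iterating this inequality and using
(A1), we see that every feasible matrix satisfies
\begin{equation}
\label{SigmaS}
\Sigma\preceq S .
\end{equation}

Every strategy produces a feasible matrix by averaging its second moments over
time. This gives the upper bound.

\begin{lemma}
\label{conv}
For every $n$ and every strategy there is a feasible $M$ with
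$\I(W;y^n)\le\frac n2\log Y(M)$.
\end{lemma}
\begin{proof}
Given in Appendix~\ref{pconv}.
\end{proof}

A white input produces a strictly feasible matrix, and this has the following
consequence.

\begin{lemma}
\label{dense}
Every feasible matrix is a limit of strictly feasible matrices.
\end{lemma}
\begin{proof}
Given in Appendix~\ref{pdense}.
\end{proof}

\section{Feedback Capacity at Stationarity}
\label{lower}

In the other direction, every strictly feasible matrix produces a strategy.
The strictness of $M\succ0$ absorbs the transmitter's remaining uncertainty
$D_k$ about the state. The inequality (\ref{lmi}) need not be strict, and it
need not be tight.

\begin{lemma}
\label{ach}
If $M$ is strictly feasible, then
$\liminf_{n\to\infty}C_n\ge\frac12\log Y(M)$.
\end{lemma}
\begin{proof}
Given in Appendix~\ref{pach}.
\end{proof}

The three lemmas combine into the capacity formula.

\begin{theorem}[{\cite[Theorem 4]{gattami}}]
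\label{main}
The limit in Problem~\ref{prob} exists and equals $C=\frac12\log Y^\star$,
where $Y^\star$ is the value of the semi-definite program
\begin{equation}
\label{sdp}
\begin{aligned}
\sup_{K,\ \Sigma\succ0}\quad & Y\\
\textup{s.t.}\quad
& \begin{pmatrix}P&K\\K^\T&\Sigma\end{pmatrix}\succ0,\\
& \begin{pmatrix}
F\Sigma F^\T-\Sigma+GG^\T & FK^\T+F\Sigma H^\T+G\\
(FK^\T+F\Sigma H^\T+G)^\T & Y
\end{pmatrix}\succeq0,\\
& Y=KH^\T+HK^\T+H\Sigma H^\T+P+1 .
\end{aligned}
\end{equation}
The value is unchanged if $\succ$ is replaced by $\succeq$.
\end{theorem}
\begin{proof}
Given in Appendix~\ref{pmain}.
\end{proof}

\begin{remark}
\textup{The model with $s_1=0$, also considered in \cite{gattami}, has the same
capacity formula, and there (A3) is not needed. Indeed, $D_k=0$ because
$s_{k+1}=(F-GH)s_k+Gz_k$. The only step of the proofs that changes is the start
of the induction in Appendix~\ref{pach}, where now $\Sigma_{N+1}$ only tends to
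$S$ as $N\to\infty$. Replace $M$ by $(1-\epsilon)M+\epsilon\diag(P,0)$. This
matrix is strictly feasible, since $\diag(P,0)$ is feasible. Its lower right
block is $(1-\epsilon)\Sigma\prec S$, so the induction starts for large $N$.
Finally let $\epsilon\to0$.}
\end{remark}

The number $C$ is also the capacity in the operational sense. This is the
coding theorem of \cite{cover}, and it is not used in the proof of
Theorem~\ref{main}. We include a proof for completeness. A rate $R$ is
achievable if a message uniform on $\lceil2^{nR}\rceil$ values can be decoded
from $y^n$ with error probability tending to zero.

\begin{proposition}
\label{coding}
The supremum of the achievable rates is $C$. This remains true if
(\ref{power}) is replaced by the requirement that $\sum_{k=1}^nx_k^2\le nP$ for
every realization.
\end{proposition}
\begin{proof}
Given in Appendix~\ref{pcoding}.
\end{proof}

\section{Example}
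\label{example}

Take $z_k=u_k+\alpha u_{k-1}$, so that $F=0$, $G=1$ and $H=\alpha$. Feasibility
means
\[
K^2\le P\Sigma,\qquad \Sigma\le1-1/Y,\qquad Y=P+1+2\alpha K+\alpha^2\Sigma .
\]
Hence $\sqrt{Y-1}\le\sqrt P+|\alpha|\sqrt{1-1/Y}$. In terms of $r=Y^{-1/2}$,
this is
\[
(1-|\alpha|r)\sqrt{1-r^2}\le r\sqrt P .
\]
Let $|\alpha|\le1$. The left side decreases in $r$ and the right side
increases, so they agree at a unique $r_0\in(0,1)$, and $r\ge r_0$. Equality is
attained by $\Sigma=1-r_0^2$ and $K=\pm\sqrt{P\Sigma}$ with $\alpha K\ge0$.
Thus $C=-\log r_0$. This is Kim's formula \cite{kimma}, obtained from the
program as in \cite{skh}. The cases $\alpha=\pm1$ are included.

Now let $\alpha=2$ and $P=1$, so that (A3) fails. The point $K=0$,
$\Sigma=3/4$ is strictly feasible and has $Y=5$. However, $z$ has the same law
as the process $2u_k+u_{k-1}$, so $h(z^n)\ge\frac n2\log(8\pi e)$. The average
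output power is at most $(1+\sqrt5)^2$. Since $\I(W;y^n)=h(y^n)-h(z^n)$,
\[
C_n\le\frac12\log\frac{(1+\sqrt5)^2}{4}<\frac12\log5 .
\]
So (A3) cannot be dropped from Theorem~\ref{main}.

\section{Conclusion}

The capacity formula follows from two properties of the map $\Phi$. It is
affine, so time averages of second moments are feasible, and this gives the
upper bound. It is monotone, so a feasible $\Sigma$ stays below the error
covariance when $K$ is held fixed, and this gives the lower bound.

\appendix

\subsection{Proof of Proposition \ref{learn}}
\label{plearn}

Write $\sH(\z)=\prod_{i=1}^m(\z-\lambda_i)/(\z-\mu_i)$, where
$|\lambda_i|\le1$ and $|\mu_i|<1$. For $1<\rho\le2$ the filter $1/\sH(\rho\z)$
is causal and stable. Applied to $z$, it returns $u$ filtered by
$\sH(\z)/\sH(\rho\z)$. On the unit circle this ratio is bounded uniformly in
$\rho$, because
\[
|\z-\lambda_i|\le|\rho\z-\lambda_i|+(\rho-1)\le2|\rho\z-\lambda_i| .
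\]
It tends to $1$ almost everywhere as $\rho\downarrow1$. By Parseval's identity
and bounded convergence, $u_k$ lies in the closed span of $\{z_j:j\le k\}$.
Hence the entries of $s_1$ lie in the closed span of $\{z_j:j\le0\}$. By
stationarity, $D_k$ is the error covariance of $s_1$ given
$z_{2-k},\dots,z_0$, so it tends to zero. \qed

\subsection{Proof of Proposition \ref{ent}}
\label{pent}

Given $W$, the vectors $y^{k-1}$ and $z^{k-1}$ determine each other, and they
determine $x_k$. As $W$ is independent of $u$, we get
\[
h(y_k\mid W,y^{k-1})=h(z_k\mid z^{k-1})=h(Hd_k+u_k),\qquad
h(y_k\mid W,s_1,y^{k-1})=h(z_k\mid s_1,z^{k-1})=h(u_k).
\]
The last step holds because $(s_1,z^{k-1})$ determines $s_k$ and is independent
of $u_k$. Now sum over $k$. \qed

\subsection{Proof of Lemma \ref{conv}}
\label{pconv}

Let $\cY_k$ be spanned by the entries of $s_1$ and $y^{k-1}$, so that
$\Sigma_1=0$. In the decomposition
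\[
\begin{pmatrix}q_k\\ \yt_k\end{pmatrix}
=\begin{pmatrix}\st_{k+1}\\0\end{pmatrix}
+\begin{pmatrix}q_k-\st_{k+1}\\ \yt_k\end{pmatrix},
\]
the first term is orthogonal to $\cY_{k+1}$. By (\ref{residual}), the second
has its entries in $\cY_{k+1}$. So (\ref{moment}) gives
$\Phi(M_k)\succeq\diag(\Sigma_{k+1},0)$.

Let $M$ be the average $\frac1n\sum_{k=1}^nM_k$ with its upper left entry
raised to $P$, which is possible by (\ref{power}). Then $M\succeq0$, and its
lower right block is $\Sigma=\frac1n\sum_{k=1}^n\Sigma_k$. Since $\Sigma_1=0$,
\[
\Phi(M)\succeq\frac1n\sum_{k=1}^n\Phi(M_k)
\succeq\frac1n\sum_{k=1}^n\diag(\Sigma_{k+1},0)\succeq\diag(\Sigma,0).
\]
Thus $M$ is feasible. Finally, $W$ is independent of $s_1$, and $y_k-\yt_k$ is
a function of $(s_1,y^{k-1})$. Proposition~\ref{ent} and the concavity of the
logarithm give
\[
\I(W;y^n)\le\I(W;y^n\mid s_1)
=\sum_{k=1}^nh(\yt_k\mid s_1,y^{k-1})-\frac n2\log(2\pi e)
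\le\frac12\sum_{k=1}^n\log Y(M_k)\le\frac n2\log Y(M).
\]
\qed

\subsection{Proof of Lemma \ref{dense}}
\label{pdense}

Apply the construction of Appendix~\ref{pconv} with $n=m+1$ and with
independent $\gv(0,P)$ inputs, independent of $u$. Then $x_k\perp\st_k$, so we
obtain a feasible matrix $M^\circ=\diag(P,\Sigma^\circ)$ with
$\Sigma^\circ\succeq\Sigma_{m+1}/(m+1)$.

Suppose that $a^\T\Sigma_{m+1}a=0$. Then
$a^\T s_{m+1}=b^\T s_1+\sum_{j=1}^mc_jy_j$ for some $b$ and $c$. Correlating
both sides with $x_j$ gives $c_j=0$. Correlating with $u_j$ then gives
$a^\T F^{m-j}G=0$ for $j=1,\dots,m$, so $a=0$ by (A2). Hence $M^\circ\succ0$.
For any feasible $M$ and $0<\epsilon<1$, the matrix
$(1-\epsilon)M+\epsilon M^\circ$ is therefore strictly feasible. \qed

\subsection{Proof of Lemma \ref{ach}}
\label{pach}

Since $M\succ0$ and $D_k\to0$, there is an $N\ge1$ such that
\begin{equation}
\label{room}
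\begin{pmatrix}P&K\\K^\T&\Sigma-D_k\end{pmatrix}\succ0
\qquad\text{for all }k>N .
\end{equation}
Let $n>N$ and $W=v^n$, where the $v_k$ are independent $\gv(0,1)$ variables,
independent of $u$. For $k\le N$, send $x_k=\sqrt P\,v_k$. For $k>N$, let
$\cY_k$ be the span of $y_{N+1},\dots,y_{k-1}$. We define $x_k$ recursively, as
a linear function of $(z^{k-1},v_{N+1}^k)$, while showing that
\[
\Sigma_k\succeq\Sigma .
\]
For $k=N+1$ we have $\cY_k=\{0\}$, so $\Sigma_k=S\succeq\Sigma$ by
(\ref{SigmaS}). Suppose now that $x_{N+1},\dots,x_{k-1}$ have been defined and
that $\Sigma_k\succeq\Sigma$.

\emph{The input.} The transmitter can compute $\sch_k=\sbar_k-\sh_k$, and
$\st_k=\sch_k+d_k$. Both $\sch_k$ and the elements of $\cY_k$ are linear in
$(z^{k-1},v_{N+1}^{k-1})$, so they are orthogonal to $d_k$. Hence
$\sch_k=\st_k-d_k$ is orthogonal to $\cY_k$, and
\[
\Delta_k:=\E{\sch_k\sch_k^\T}=\E{\sch_k\st_k^\T}=\Sigma_k-D_k\succeq\Sigma-D_k .
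\]
By (\ref{room}), $\Delta_k\succ0$ and $K\Delta_k^{-1}K^\T<P$. Send
\begin{equation}
\label{input}
x_k=K\Delta_k^{-1}\sch_k+\sqrt{P-K\Delta_k^{-1}K^\T}\;v_k .
\end{equation}
Then $x_k\perp\cY_k$, and
\[
M_k=\begin{pmatrix}P&K\\K^\T&\Sigma_k\end{pmatrix}\succeq M .
\]

\emph{The induction step.} Both $q_k$ and $\yt_k$ are orthogonal to $\cY_k$,
and $\cY_{k+1}=\cY_k+\R\yt_k$. So (\ref{residual}) reads
$\st_{k+1}=q_k-\Gamma_k\yt_k$ for some $\Gamma_k\in\R^m$. Since
$\Phi(M_k)\succeq\Phi(M)\succeq\diag(\Sigma,0)$,
\[
\Sigma_{k+1}
=\begin{pmatrix}I&-\Gamma_k\end{pmatrix}\Phi(M_k)
\begin{pmatrix}I&-\Gamma_k\end{pmatrix}^\T\succeq\Sigma .
\]
This completes the construction. Every input has power exactly $P$.

\emph{The rate.} All variables are centered and jointly Gaussian. For $k>N$,
$\yt_k$ is therefore independent of $y_{N+1}^{k-1}$, and its variance is
$Y(M_k)\ge Y(M)$. Hence
\[
h(y_{N+1}^n)=\sum_{k=N+1}^nh(\yt_k)\ge\frac{n-N}2\log(2\pi eY(M)).
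\]
The outputs $y_{N+1}^n$ are a function of $(z^n,v_{N+1}^n)$, which is
independent of $v^N$. Hence
\[
h(y^N\mid y_{N+1}^n)\ge h(y^N\mid z^n,v_{N+1}^n)=h(\sqrt P\,v^N)
=\frac N2\log(2\pi eP).
\]
Adding these bounds and subtracting $h(y^n\mid W)$, given by
Proposition~\ref{ent}, we obtain
\[
\I(W;y^n)\ge\frac{n-N}2\log Y(M)+\frac N2\log P
-\frac12\sum_{k=1}^n\log(1+HD_kH^\T).
\]
Divide by $n$ and let $n\to\infty$, with $N$ fixed and $D_k\to0$. \qed

\subsection{Proof of Theorem \ref{main}}
\label{pmain}

Multiplying out $\Phi(M)$ shows that the constraints in (\ref{sdp}) say exactly
that $M$ is strictly feasible and $Y=Y(M)$. By Lemma~\ref{dense}, $Y^\star$ is
also the supremum of $Y(M)$ over all feasible $M$. Lemma~\ref{conv} then gives
$C_n\le\frac12\log Y^\star$ for every $n$, and Lemma~\ref{ach} gives
$\liminf C_n\ge\frac12\log Y^\star$. \qed

\subsection{Proof of Proposition \ref{coding}}
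\label{pcoding}

By Fano's inequality, no rate above $C$ is achievable under (\ref{power}). It
remains to achieve any $R<C$ under the stricter constraint. Choose a strictly
feasible $M$ and $0<\epsilon<1$ with $R<\frac12\log Y((1-\epsilon)M)$. Since
$\Phi((1-\epsilon)M)\succeq(1-\epsilon)\Phi(M)$, the matrix $(1-\epsilon)M$ is
strictly feasible for the power $P'=(1-\epsilon)P$. Use the strategy of
Appendix~\ref{pach} for this matrix.

The strategy defines a Gaussian channel from $v^n$ to $y^n$. Following
\cite{cover}, we draw $L=\lceil2^{nR}\rceil$ independent copies of $v^n$ as a
codebook for it. Shannon's random coding bound \cite{shannon} states that, with
a suitable decoder, the error probability averaged over codebooks is at most
\[
\Pr\{\imath\le\log L+\gamma\}+2^{-\gamma},\qquad
\imath=\log\frac{p(y^n\mid v^n)}{p(y^n)},
\]
for any chosen $\gamma>0$. Both densities are nondegenerate Gaussian. So
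$\imath-\I(v^n;y^n)$ is $\frac12\log e$ times the difference of two chi-square
variables with $n$ degrees of freedom, and its variance is $O(n)$. As
$\liminf\frac1n\I(v^n;y^n)>R$, the bound tends to zero for $\gamma=\sqrt n$.

Next we bound the energy. The first $N$ inputs are independent of each other
and of the later ones. For $N<k<l$ we have $x_l\perp y_k$, so
$\E{x_kx_l}=-\E{z_kx_l}$. Let $\sigma=\max_\theta|\sH(e^{i\theta})|^2$ and
$a=\E{x_lz^n}\in\R^n$. The covariance of $z^n$ is at most $\sigma I$, so the
Cauchy--Schwarz inequality gives
$|a|^2=\E{x_l\,a^\T z^n}\le\sqrt{P'\sigma}\,|a|$. Thus
$\sum_{k<l}\E{x_kx_l}^2\le P'\sigma$ for each $l$. The energy $\sum_kx_k^2$
therefore has mean $nP'$ and variance $2\sum_{k,l}\E{x_kx_l}^2=O(n)$. It
exceeds $nP$ with probability tending to zero.

Let the transmitter send zeros from the first time at which the energy would
exceed $nP$. The averaged error probability still tends to zero, and for each
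$n$ some codebook is at least as good as the average. \qed

\end{document}
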